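\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\lm}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\begin{center}
  \LARGE \textbf{A Short Proof that Hilbert Schemes for Quantum Planes are Projective}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Chan's theorem that the Hilbert schemes of a quantum plane are projective. The argument also extends Gotzmann's regularity bound from the ordinary plane to quantum planes.
\end{abstract}

We work over an arbitrary field $k$.

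\section{Introduction}

For a connected graded $k$-algebra $R$, let $\proj R$ be the category of graded $R$-modules modulo the $R_{>0}$-torsion ones. Under a hypothesis called strong $\chi$, Artin and Zhang [AZ2] constructed Hilbert schemes of quotients in $\proj R$ as countable unions of projective schemes. They conjectured that fixing the Hilbert polynomial always gives a projective scheme [AZ2, conjecture~E5.2]. Chan confirmed this for quantum planes, and the aim of this note is to give a simpler proof of his result.

\begin{thm} \label{tmain} {\em ([C, theorem~1.1])}
Suppose that $R$ is a 3-dimensional AS-regular algebra with generators in degree 1 and 3 quadratic relations. For every noetherian object of $\proj R$ and every polynomial $h(t)$, the Hilbert scheme of its quotients with Hilbert polynomial $h(t)$ is projective.
\end{thm}

We know of two earlier proofs. Chan uses a general criterion of Artin and Zhang to reduce to a finiteness statement about the Hilbert functions of submodules $M \leq R^l$ with $\pd M \leq 1$. He then derives inequalities among the degrees in a resolution of $M$ from semistability, and bounds their solutions by running a combinatorial algorithm forwards and backwards. Rains proves projectivity for a much wider class of non-commutative surfaces ([R1, theorem~10.24], see also [R2]). His argument passes through the boundedness of moduli of rank one torsion-free sheaves, which for planes were constructed in [NS].

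We keep Chan's reduction and replace the rest of his proof with one estimate. Let $s$ be the last degree such that $M_{\leq s}$ generates a submodule of smaller rank than $M$. From $s$ onwards, the difference $f$ between the Hilbert function and the Hilbert polynomial of $M$ is convex, so it vanishes from degree $s+f(s)$ on. In degree $s$ a unit of rank is still missing, so $s+f(s)$ is at most a quadratic in $s$ with negative leading coefficient. It is therefore bounded, whatever $s$ may be. The estimate needs no semistability, cohomology or induction on the rank, and the bound it gives is explicit and sharp.

Two of the ingredients are borrowed. Counting ranks in a truncated resolution is a method from [ATV2] which is also used in [DV] and [C]. In particular, De Naeghel and Van den Bergh [DV, theorems~A and C] obtain the convexity in rank one this way. Bounding regularity by means of an integer sequence which must drop until it reaches zero is Mumford's idea [M, lecture~14]. What we add is the choice of $s$, which treats all ranks at once.

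\section{Preliminaries}

From now on $R$ is as in theorem~\ref{tmain}. Unless we say otherwise, modules are finitely generated graded right modules. We write $h_M(t) = \dim_k M_t$, and $\binom{x}{2} = \frac{1}{2}x(x-1)$ for all $x \in \Z$. The following standard properties of $R$ will be used.

\begin{fact} \label{fR} {\em ([ATV1, section~2 and theorem~8.1], [ATV2, theorem~3.9])}
The ring $R$ is noetherian, has no zero divisors, and has global dimension 3. The left module $k$ has a resolution
\[ 0 \lm R(-3) \lm R(-2)^3 \lm R(-1)^3 \lm R \lm k \lm 0 \]
in which the entries of the map $R(-3) \lm R(-2)^3$ form a basis of $R_1$.
\end{fact}

Thus $h_R(t) = \binom{t+2}{2}$ for $t \geq -2$. Writing $\Delta^2 g(t) = g(t) - 2g(t-1) + g(t-2)$ for the second difference of a function on $\Z$, we have
\begin{equation} \label{eR}
\Delta^2 h_R(t) = 1 \ \mbox{ for } t \geq 0, \qquad \Delta^2 h_R(t) = 0 \ \mbox{ for } t<0 .
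\end{equation}
A finite free resolution of a module $M$ shows that for $t \gg 0$, $h_M(t)$ agrees with a polynomial
\begin{equation} \label{eP}
P_M(t) = r\binom{t+2}{2} - dt - e, \qquad r,d,e \in \Z ,
\end{equation}
the {\em Hilbert polynomial} of $M$. The integer $r = \rk M$ is the {\em rank} of $M$. It is non-negative and additive on short exact sequences.

\begin{lemma} \label{lsub}
Let $M$ be a submodule of $R^l$.
\begin{enumerate}
\item[i)] We have $h_M(t) \leq (\rk M)\, h_R(t)$ for all $t$.
\item[ii)] If $N = R^l/M$ is $R_{>0}$-torsionfree, then $\pd M \leq 1$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} i) Intersecting $M$ with $0 \leq R \leq R^2 \leq \ldots \leq R^l$ gives a filtration whose factors are graded right ideals. A non-zero graded right ideal contains a shifted copy of the domain $R$, so it has rank 1. Hence exactly $\rk M$ of the factors are non-zero, and each contributes at most $h_R(t)$.

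ii) By fact~\ref{fR}, $\Tor_2^R(M,k) \simeq \Tor_3^R(N,k)$ is a shift of $\{ x \in N \mid xR_1 = 0\}$, which is zero. So the minimal free resolution of $M$ has length at most 1. \hfill $\square$

\section{Proof of main theorem}

The algebra $R$ is strongly noetherian [ASZ, propositions~4.9(1) and 4.13] and has a balanced dualising complex [Y, theorem~7.18], so it satisfies strong $\chi$ [AZ2, proposition~C6.10]. Let $F$ be a module. By [AZ2, theorem~E5.1], the flat families of quotients of its image in $\proj R$ with Hilbert polynomial $h(t)$ are then represented by a Hilbert scheme $\Quot(F,h(t))$. Like Chan, we start from the criterion below. It is the version used in [C], except that we require the hypothesis over all extension fields.

\begin{prop} \label{pcrit} {\em ([AZ2, proposition~E5.10])}
Let $K$ range over the field extensions of $k$, and let $N$ range over the $R_{>0}$-torsionfree quotient $R \otimes_k K$-modules of $F \otimes_k K$ with Hilbert polynomial $h(t)$. If only finitely many functions $t \mapsto \dim_K N_t$ arise, then $\Quot(F,h(t))$ is projective.
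\end{prop}

The hypothesis will follow from the next estimate.

\begin{prop} \label{pbound}
Let $M \leq R^l$ be a non-zero submodule with $\pd M \leq 1$, and write $P_M$ as in (\ref{eP}). Then
\[ h_M(t) = P_M(t) \quad \mbox{for all } \ t \geq \binom{d}{2} + e - 1 . \]
\end{prop}
\textbf{Proof.} Choose a resolution
\begin{equation} \label{eres}
0 \lm \bigoplus_{j=1}^m R(-b_j) \lm \bigoplus_{i=1}^n R(-a_i) \lm M \lm 0 .
\end{equation}
Let $M\langle t \rangle$ be the submodule generated by the elements of $M$ of degree at most $t$. It is the image of $\bigoplus_{a_i \leq t} R(-a_i) \lm M$, and for degree reasons the kernel of this map contains $\bigoplus_{b_j \leq t} R(-b_j)$. Taking ranks and then using (\ref{eR}), we get
\begin{equation} \label{erank}
\rk M\langle t \rangle \ \leq \ \#\{ i \mid a_i \leq t\} - \#\{ j \mid b_j \leq t\} \ = \ \Delta^2 h_M(t).
\end{equation}

We have $M\langle -1 \rangle = 0$ and $M\langle t \rangle = M$ for $t \gg 0$, while $r>0$ by lemma~\ref{lsub}\,i). So there is a largest integer $s$ with $\rk M\langle s \rangle < r$, and $s \geq -1$. Put $f = h_M - P_M$. Since $\Delta^2 P_M = r$, inequality (\ref{erank}) gives $\Delta^2 f(t) \geq 0$ for $t>s$. Hence
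\[ f(s) - f(s+1) \ \geq \ f(s+1) - f(s+2) \ \geq \ f(s+2) - f(s+3) \ \geq \ \ldots \]
As $f(t) = 0$ for $t \gg 0$, these integers are non-negative and their sum is $f(s)$. Therefore $f(s) \geq 0$, and only the first $f(s)$ of them can be non-zero. It follows that
\[ f(t) = 0 \quad \mbox{for all } \ t \geq s + f(s). \]

It remains to bound $s+f(s)$. The module $M\langle s \rangle$ has rank at most $r-1$ and agrees with $M$ in degree $s$. Applying lemma~\ref{lsub}\,i) to it gives $h_M(s) \leq (r-1)\binom{s+2}{2}$. Subtracting (\ref{eP}), we find
\begin{align*}
s + f(s) & \leq s + ds + e - \binom{s+2}{2} \\
 & = \binom{d}{2} + e - 1 - \binom{d-s}{2} \ \leq \ \binom{d}{2} + e - 1 ,
\end{align*}
which proves the proposition. \hfill $\square$

\vspace{2mm}

\noindent
\textbf{Proof of theorem~\ref{tmain}.} Represent the given object by a module $F$. For $c \gg 0$, the truncation $F_{\geq c}$ is generated in degree $c$ and represents the same object. Shifting degrees only translates the variable in $h(t)$, so we may assume that $F$ is a quotient of some $R^l$.

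Let $N$ be an $R_{>0}$-torsionfree quotient of $F$ with Hilbert polynomial $h(t)$, and write $N = R^l/M$. Then $P_M = lP_R - h$, and $\pd M \leq 1$ by lemma~\ref{lsub}\,ii). Proposition~\ref{pbound} gives an integer $B \geq 0$, depending only on $l$ and $h$, such that $h_N(t) = h(t)$ for $t \geq B$. (If $h = lP_R$, then $M=0$ and we take $B = 0$.) In the other degrees,
\[ h_N(t) = 0 \ \mbox{ for } t<0, \qquad 0 \leq h_N(t) \leq l\binom{t+2}{2} \ \mbox{ for } 0 \leq t < B. \]
So $h_N$ belongs to a finite set of functions which depends only on $l$ and $h$. For any field extension $K$, the $K$-algebra $R \otimes_k K$ again satisfies the hypotheses of the theorem, so the same finite set serves for all $K$. Proposition~\ref{pcrit} now shows that $\Quot(F,h(t))$ is projective. \hfill $\square$

\section{Degrees of generators and relations}

This section is not needed for theorem~\ref{tmain}. Chan's argument also bounds the degrees $a_i,b_j$ in a minimal resolution of $M$, and we recover this in an explicit form.

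\begin{cor} \label{creg}
Let $M$ be as in proposition~\ref{pbound} and put $\gamma = \binom{d}{2} + e$. If the resolution (\ref{eres}) is minimal, then $a_i \leq \gamma$ and $b_j \leq \gamma + 1$ for all $i,j$.
\end{cor}
\textbf{Proof.} Let $\alpha(t) = \#\{ i \mid a_i \leq t\}$ and $\beta(t) = \#\{ j \mid b_j \leq t\}$. By minimality, $\bigoplus_{b_j \leq t+1} R(-b_j)$ maps into $\bigoplus_{a_i \leq t} R(-a_i)$, so the inequality in (\ref{erank}) improves to $\rk M\langle t \rangle \leq \alpha(t) - \beta(t+1)$. We saw above that $s \leq s+f(s) < \gamma$. Hence
\[ \alpha(t) - \beta(t+1) \geq r \quad \mbox{for } t \geq \gamma. \]
On the other hand, proposition~\ref{pbound} gives $\alpha(t) - \beta(t) = \Delta^2 h_M(t) = r$ for $t \geq \gamma+1$. So $\beta(t+1) = \beta(t)$ for these $t$, and no $b_j$ exceeds $\gamma+1$. Taking $t = \gamma$ in the displayed inequality now gives $\alpha(\gamma) \geq r + m = n$, so no $a_i$ exceeds $\gamma$. \hfill $\square$

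\vspace{2mm}

For a saturated ideal of $R = k[x,y,z]$, the integer $\gamma$ is the Gotzmann number of $dt+e$, and the corollary is the plane case of Gotzmann's regularity theorem [G]. Commutative versions for modules are given in [D]. The classical examples show that our bounds are attained in every rank. Indeed, for $R = k[x,y,z]$, $d \geq 0$ and $p \geq 1$, let
\[ M = R^{r-1} \oplus z^d(x,y^p) \ \leq \ R^r . \]
The last summand has generators in degrees $d+1$ and $d+p$, and one relation in degree $d+p+1$. From this one computes $\gamma = d+p$ and $h_M(\gamma-2) = P_M(\gamma-2) + 1$.

\vspace{1cm}
\noindent
\textbf{\large{References}}

\begin{itemize}
  \item[{[ASZ]}] M. Artin, L. Small, J. Zhang, ``Generic flatness for strongly noetherian algebras'', {\em J. Algebra} \textbf{221} (1999) p.579-610
  \item[{[ATV1]}] M. Artin, J. Tate, M. Van den Bergh, ``Some algebras associated to automorphisms of elliptic curves'', {\em The Grothendieck Festschrift, Vol. 1}, Birkh\"auser, Boston (1990) p.33-85
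  \item[{[ATV2]}] M. Artin, J. Tate, M. Van den Bergh, ``Modules over regular algebras of dimension 3'', {\em Invent. Math.} \textbf{106} (1991) p.335-88
  \item[{[AZ2]}] M. Artin, J. Zhang, ``Abstract Hilbert schemes'', {\em Algebr. Represent. Theory} \textbf{4} (2001) p.305-94
  \item[{[C]}] D. Chan, ``Hilbert schemes for quantum planes are projective'', arXiv:0809.3307
  \item[{[D]}] R. Dellaca, ``Hilbert polynomials and module generating degrees'', arXiv:1511.07859
  \item[{[DV]}] K. De Naeghel, M. Van den Bergh, ``Ideal classes of three dimensional Artin-Schelter regular algebras'', {\em J. Algebra} \textbf{283} (2005) p.399-429
  \item[{[G]}] G. Gotzmann, ``Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes'', {\em Math. Z.} \textbf{158} (1978) p.61-70
  \item[{[M]}] D. Mumford, {\em Lectures on curves on an algebraic surface}, Annals of Math. Studies \textbf{59}, Princeton University Press (1966)
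  \item[{[NS]}] T. Nevins, J. T. Stafford, ``Sklyanin algebras and Hilbert schemes of points'', {\em Adv. Math.} \textbf{210} (2007) p.405-78
  \item[{[R1]}] E. Rains, ``The birational geometry of noncommutative surfaces'', arXiv:1907.11301
  \item[{[R2]}] E. Rains, ``The (noncommutative) geometry of difference equations'', arXiv:2504.16187
  \item[{[Y]}] A. Yekutieli, ``Dualizing complexes over noncommutative graded algebras'', {\em J. Algebra} \textbf{153} (1992) p.41-84
\end{itemize}

\end{document}
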